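\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Newton}{Newton}
\DeclareMathOperator{\CT}{CT}
\newcommand{\starred}{\refstepcounter{equation}\tag{\theequation*}}

\title[Halving the non-SNP threshold]{Halving the non-SNP threshold for even powers of the Vandermonde determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polynomial is non-SNP if some lattice point of its Newton polytope has
coefficient zero. Le and Weber proved that, for even $k\geq4$, the $k$th
power of the Vandermonde determinant is non-SNP in $k$ or more variables.
We show that $k/2+1$ variables suffice for every even $k\geq6$. This is
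sharp at $k=6$. In every dimension from $k/2+1$ on, we give an explicit
missing point in the relative interior of the polytope. It comes from a
product formula for a family of coefficients, one of whose linear factors
can vanish. We also show that six variables suffice for an explicit
infinite set of even powers, so the threshold does not tend to infinity
along the even integers. Whether it is bounded remains open.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $k$ is a positive integer, and $[x^\alpha]F$ denotes the
coefficient of $x^\alpha$ in a Laurent polynomial $F$.

\subsection{Newton polytopes and SNP}
The \emph{Newton polytope} $\Newton(F)$ of a polynomial $F$ in $n$
variables is the convex hull of those $\alpha\in\mathbb Z^n$ for which
$[x^\alpha]F\neq0$.

\begin{definition}
A \emph{hole} of $F$ is a point $\alpha\in\Newton(F)\cap\mathbb Z^n$ with
$[x^\alpha]F=0$. Following \cite{MTY}, we say that $F$ has
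\emph{saturated Newton polytope (SNP)} if it has no holes, and that $F$ is
\emph{non-SNP} otherwise.
\end{definition}

The support of an SNP polynomial is cut out by linear inequalities. For a
family indexed by the number of variables, it is natural to ask when this
description first fails.

\subsection{Vandermonde determinant}
Let
\[
 a_{\delta_n}(x)=\prod_{1\leq i<j\leq n}(x_i-x_j).
\]
Monical, Tokcan, and Yong showed that once $a_{\delta_n}^k$ is non-SNP, it
stays so as $n$ increases \cite[Lemma~2.24]{MTY}. They conjectured that
this happens for every $k$ \cite[Conjecture~2.25]{MTY}. Write $N_k$ for
the \emph{least} $n$ such that $a_{\delta_n}^k$ is non-SNP. Le and Weber
\cite{LW} proved the conjecture. For odd $k$ one has $N_k=3$ by
skew-symmetry, and their main construction gives
\[
 N_k\leq k\qquad(k\geq4\text{ even}).
\]
To our knowledge, this is the best previous bound for general even $k$.

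Coefficients of even powers of $a_{\delta_n}$ are, up to sign,
coefficients of the Dyson product with equal parameters. Closed forms for
particular Dyson coefficients appear in
\cite{Stembridge,SillsZeilberger,LXZ}. Our proof combines the
constant-term identity of \cite{LW} with integration by parts, in the
manner of Aomoto \cite{Aomoto}.

We halve the bound of Le and Weber.

\begin{theorem}\label{thm:main}
Let $k\geq6$ be even. For every $n\geq k/2+1$, the polynomial
$a_{\delta_n}^k$ has a hole in the relative interior of its Newton
polytope. In particular, $N_k\leq k/2+1$.
\end{theorem}

The values $N_2=5$ and $N_4=N_6=4$ computed in \cite{MTY} show that the
bound is attained at $k=6$ and fails for smaller even $k$. The statement
about the interior is new for $n>k$ as well, since the holes obtained
from \cite[Lemma~2.24]{MTY} lie on the boundary.

For infinitely many even powers, a fixed number of variables is enough.

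\begin{theorem}\label{thm:six}
Let $j\geq2$ be an integer with $j\equiv\pm2\pmod5$, and let
$k=2(3j^2-2)/5$. Then $N_k\leq6$.
\end{theorem}

These powers are $k=4,10,58,76,172,202,\ldots$. The transcript appended to
\cite{LW} mentions that an infinite family of even powers was found
during the search for their proof. It does not state the family, so we
cannot compare it with ours.

We do not determine $N_k$ in general. In particular, we do not know
whether $N_k$ is bounded, or even whether $N_k=o(k)$.

\section{Key tools}
In this section $k=2m$ is even.

\subsection{Majorization criterion}
The polytope $\Newton(a_{\delta_n}^k)$ is the convex hull of the
permutations of $k(n-1,n-2,\ldots,0)$; see \cite[\S2.1]{LW}. By Rado's
theorem \cite{Rado}, a weakly decreasing vector $\alpha$ belongs to it if
and only if
\begin{equation}\label{eq:majorization}
 \sum_{i=1}^n\alpha_i=k\binom n2
 \qquad\text{and}\qquad
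 \sum_{i=n-r+1}^n\alpha_i\geq k\binom r2\quad(1\leq r<n).
\end{equation}
If all the inequalities are strict, then $\alpha$ lies in the relative
interior.

\subsection{A Dyson constant-term identity}
Let $\Lambda_{\mathbb Q}=\mathbb Q[p_1,p_2,\ldots]$ be the ring of
symmetric functions, where the $p_l$ are the power sums. Let
$\epsilon:\Lambda_{\mathbb Q}\to\mathbb Q$ be the algebra homomorphism
with $\epsilon(p_l)=-1/m$ for all $l$. For $s\geq1$ and
$Z=(z_1,\ldots,z_s)$, put
\[
 D_{s,m}=\prod_{i\neq j}(1-z_i/z_j)^m
 =(-1)^{m\binom s2}(z_1\cdots z_s)^{-m(s-1)}a_{\delta_s}(Z)^k.
\]
On the unit torus $D_{s,m}=|a_{\delta_s}|^k$, so its constant term
$\CT(D_{s,m})$ is positive. Hence
\[
 C_s:=(-1)^{m\binom s2+s}\,
 \frac{s!\,\CT(D_{s,m})}{\prod_{i=0}^{s-1}(i+1/m)}
\]
is nonzero. The next lemma is the Dyson constant-term lemma of Le and
Weber, rewritten as a coefficient extraction. It is closely related to
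Stembridge's first layer formulas \cite{Stembridge}.

\begin{lemma}[{\cite[\S2.4]{LW}}]\label{lem:dyson}
Let $L=m(s-1)+1$. If $f\in\Lambda_{\mathbb Q}$ is homogeneous of degree
$s$, then
\[
 [(z_1\cdots z_s)^L]\;a_{\delta_s}(Z)^kf(Z)=C_s\,\epsilon(f).
\]
\end{lemma}

\subsection{Integration by parts}
Fix $r\geq1$ and $\gamma\in\mathbb Z^r$. For a Laurent polynomial $g$ in
$x_1,\ldots,x_r$, write
\[
 \langle g\rangle=[x^\gamma]\bigl(a_{\delta_r}^k\,g\bigr).
\]
We also write $\bar p_l=\sum_{i=1}^r x_i^{-l}$ and
$\partial_i=\partial/\partial x_i$.

\begin{lemma}\label{lem:parts}
For every Laurent polynomial $g$,
\begin{equation}\label{eq:parts1}
 \sum_{i=1}^r(\gamma_i+1)\langle g/x_i\rangle
 =\Bigl\langle\sum_{i=1}^r\partial_ig\Bigr\rangle.
\end{equation}
Moreover,
\begin{equation}\label{eq:parts2}
 \sum_{i=1}^r(\gamma_i+1)\langle x_i^{-2}\rangle
 =(m-1)\langle\bar p_2\rangle-m\langle\bar p_1^{\,2}\rangle.
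\end{equation}
\end{lemma}

\begin{proof}
Every Laurent polynomial $F$ satisfies
$[x^\gamma]\partial_iF=(\gamma_i+1)[x^\gamma](F/x_i)$. Take
$F=a_{\delta_r}^kg$ and sum over $i$. Since $a_{\delta_r}$ is translation
invariant, $\sum_i\partial_ia_{\delta_r}^k=0$, and \eqref{eq:parts1}
follows. For \eqref{eq:parts2}, take $F=a_{\delta_r}^k/x_i$, sum over $i$,
and use
\[
 \sum_i\partial_i\frac{a_{\delta_r}^k}{x_i}
 =a_{\delta_r}^k\Bigl(-\bar p_2
   +k\sum_{i<j}\frac{x_i^{-1}-x_j^{-1}}{x_i-x_j}\Bigr)
 =a_{\delta_r}^k\bigl(-\bar p_2-m(\bar p_1^{\,2}-\bar p_2)\bigr).
 \qedhere
\]
\end{proof}

Identities of this kind are standard for Selberg-type integrals
\cite{Aomoto}. The case $g=1$ of \eqref{eq:parts1} is also explored in the
transcript appended to \cite{LW}, although their proof does not use it.

\subsection{A product formula}
Theorem~\ref{thm:main} rests on the following evaluation.

\begin{lemma}[Product formula]\label{lem:product}
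Let $m\geq2$, $s\geq1$, and $1\leq b\leq\min\{s+1,k-2\}$. Put
$L=m(s-1)+1$ and $W=(m-1)(s+1)+b$, and let
\[
 \alpha=\bigl(k(s+2)-b,\ \ k(s+1)+b-s-1,\ \
 \underbrace{L+k,\ldots,L+k}_{s\text{ times}},\ \ 1\bigr).
\]
Then
\begin{equation}\label{eq:product}
 [x^\alpha]a_{\delta_{s+3}}^k
 =(-1)^b\,C_s\,\frac{k(s+1)(W-1)}{(m-1)(L+1)}\binom{k-1}{b}\,(m-1-b).
\end{equation}
\end{lemma}

The proof is given in Section~\ref{sec:product}. Only the last factor in
\eqref{eq:product} can vanish. The choice $b=m-1$ requires $s+3\geq m+1$,
which is the source of the threshold $k/2+1$.

\section{Known results}
We use the following propagation lemma to deduce non-SNP in all larger
dimensions.

\begin{fact}[{\cite[Lemma~2.24]{MTY}}]\label{fact:propagation}
The polynomial $a_{\delta_n}^k$ is non-SNP for all $n\geq N_k$.
\end{fact}

The exact thresholds for odd and for small even powers are known.

\begin{fact}
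For odd $k$ one has $N_k=3$ \cite[\S3]{LW}. Moreover, $N_2=5$,
$N_4=N_6=4$, and $N_8=3$ \cite[after Conjecture~2.25]{MTY}.
\end{fact}

Three variables do not suffice for all large even $k$. The coefficients
of $a_{\delta_3}^k$ are Wigner $3j$ symbols up to nonzero factors, and
primality criteria for the nonvanishing of these symbols are classical;
see \cite{Pain}. We record a simple criterion of this type, with a proof.

\begin{fact}
If $k+1$ is an odd prime, then $N_k\geq4$.
\end{fact}

\begin{proof}
Write $k=2m$ and $p=k+1$. By Fact~\ref{fact:propagation}, it is enough to
show that $a_{\delta_3}^k=(x_1-x_2)^k(x_2-x_3)^k(x_3-x_1)^k$ is SNP. Let
$\alpha$ be a lattice point of its Newton polytope, and put
$d=\max_i|\alpha_i-k|\leq k$. Since $(-1)^i\binom ki\equiv1\pmod p$ for
$0\leq i\leq k$, the coefficient of $x^\alpha$ is congruent modulo $p$ to
the number of triples $(u,v,w)\in\{0,\ldots,k\}^3$ with
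\[
 \alpha=(k+u-w,\ k+v-u,\ k+w-v).
\]
The integer solutions of this equation are translates of one another by
multiples of $(1,1,1)$, and each has $\max(u,v,w)-\min(u,v,w)=d$. So there
are $p-d$ such triples, and the coefficient is nonzero if $d>0$. If $d=0$,
the coefficient is $\pm\CT(D_{3,m})\neq0$.
\end{proof}

\section{Main results}
Equations whose numbers carry an asterisk are worked out in
Section~\ref{sec:details}.

\begin{theorem}[Even powers]\label{thm:even}
Let $k=2m\geq4$ and $n\geq\max\{4,m+1\}$. Then $a_{\delta_n}^k$ has a hole
in the relative interior of its Newton polytope.
\end{theorem}

\begin{proof}
\noindent\textbf{Part 1: the exponent.}
Let
\begin{equation}\label{eq:alpha}
 \alpha=\bigl(k(n-1)-m+1,\ \ k(n-2)+m-n+1,\ \
 \underbrace{T,\ldots,T}_{n-3\text{ times}},\ \ 1\bigr),
\end{equation}
where $T=m(n-2)+1$.

\smallskip
\noindent\textbf{Part 2: membership in the Newton polytope.}
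The vector $\alpha$ is weakly decreasing, because
\[
 \alpha_1-\alpha_2=n,\qquad \alpha_2-T=(m-1)(n-1)-1>0,\qquad T>1.
\]
Its coordinates add up to
\[
 m\bigl(2(2n-3)+(n-3)(n-2)\bigr)=mn(n-1)=k\binom n2.
\]
For $1\leq r\leq n-2$, the sum of the last $r$ coordinates exceeds
$k\binom r2$ by
\[
 1+(r-1)T-mr(r-1)=r+m(r-1)(n-2-r)>0.
\]
For $r=n-1$ the excess is $k(n-1)-\alpha_1=m-1>0$. By
\eqref{eq:majorization}, $\alpha$ lies in the relative interior of
$\Newton(a_{\delta_n}^k)$.

\smallskip
\noindent\textbf{Part 3: vanishing coefficient.}
Take $s=n-3$ and $b=m-1$. The hypotheses on $m$ and $n$ give $s\geq1$ and
$1\leq b\leq\min\{s+1,k-2\}$, so Lemma~\ref{lem:product} applies. Its
exponent is \eqref{eq:alpha}, and the factor $m-1-b$ in
\eqref{eq:product} is zero.
\end{proof}

\begin{theorem}[Six variables]\label{thm:six-seed}
Let $m$ and $j\geq2$ be integers with $5m+2=3j^2$, and let $k=2m$. Then
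$a_{\delta_6}^k$ is non-SNP.
\end{theorem}

\begin{proof}
\noindent\textbf{Part 1: the exponent.}
Let
\[
 \beta=(10m+1-3j,\ \ 6m-1+j,\ \ 6m-1+j,\ \ 6m-1+j,\ \ m+1,\ \ m+1).
\]

\smallskip
\noindent\textbf{Part 2: membership in the Newton polytope.}
Since $5(m-j)=(3j+1)(j-2)\geq0$, we have $2\leq j\leq m$, and so $\beta$
is weakly decreasing. The sums of its last $r$ coordinates, for
$r=1,\ldots,6$, are
\[
 m+1,\quad 2m+2,\quad 8m+1+j,\quad 14m+2j,\quad 20m-1+3j,\quad 30m.
\]
The corresponding values of $k\binom r2$ are $0,2m,6m,12m,20m,30m$. Thus
\eqref{eq:majorization} holds.

\smallskip
\noindent\textbf{Part 3: vanishing coefficient.}
We use the notation of Lemma~\ref{lem:parts} with $r=4$ and
\[
 \gamma=(6m+1-3j,\ \ 2m-1+j,\ \ 2m-1+j,\ \ 2m-1+j).
\]
Put
\[
 A=\langle\bar p_1^{\,2}\rangle,\qquad B=\langle\bar p_2\rangle,\qquad
 X=\langle\bar p_1/x_1\rangle,\qquad M=\langle x_1^{-2}\rangle.
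\]
Extracting the last two variables gives
\begin{equation*}\starred\label{eq:two-variables}
 [x^\beta]a_{\delta_6}^k=(-1)^mk\binom{k}{m-1}(2A+B).
\end{equation*}
It therefore suffices to show that $2A+B=0$.

Let $u=2m+j$ and $d=4m+2-4j$. Then $\gamma_1+1=u+d$, and $\gamma_i+1=u$
for $i\geq2$. Equation \eqref{eq:parts1} with $g=1/x_1$, equation
\eqref{eq:parts1} with $g=\bar p_1$, and equation \eqref{eq:parts2} read
\[
 uX+dM=-M,\qquad uA+dX=-B,\qquad uB+dM=(m-1)B-mA.
\]
The first two give $u^2A+uB=d(d+1)M$. Substituting for $dM$ from the
third, we obtain $PA+QB=0$, where
\begin{align*}
 P&=u^2+m(d+1)=8m^2+3m+j^2,\\
 Q&=u+(d+1)(u+1-m)=4m^2+9m+3-4j^2.
\end{align*}
Now $P-2Q=3(3j^2-5m-2)=0$ and $P>0$. Dividing $PA+QB=0$ by $Q=P/2$ gives
$2A+B=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:six}]
If $k=2m\geq6$, then $\max\{4,m+1\}=k/2+1$, so Theorem~\ref{thm:main}
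follows from Theorem~\ref{thm:even}. If $j\equiv\pm2\pmod5$, then
$m=(3j^2-2)/5$ is an integer, so Theorem~\ref{thm:six} follows from
Theorem~\ref{thm:six-seed}.
\end{proof}

\section{Proof of Lemma~\ref{lem:product}}\label{sec:product}

\begin{proof}
Call the variables $x_1,x_2,z_1,\ldots,z_s,y$. We remove $y$ directly, use
integration by parts to keep the exponents of the $z_i$ equal, and then
remove the $z_i$ by Lemma~\ref{lem:dyson}.

With $v$ ranging over the first $s+2$ variables, we have
$a_{\delta_{s+3}}^k=a_{\delta_{s+2}}^k\prod_v(v-y)^k$ and
\[
 [y^1]\prod_v(v-y)^k=-k\Bigl(\prod_v v^k\Bigr)\sum_v\frac1v.
\]
In the notation of Lemma~\ref{lem:parts} for these $s+2$ variables, this
says that
\begin{equation}\label{eq:remove-y}
 [x^\alpha]a_{\delta_{s+3}}^k=-k\langle\bar p_1\rangle,
 \qquad
 \gamma=\bigl(k(s+1)-b,\ \ ks+b-s-1,\ \ L,\ldots,L\bigr).
\end{equation}
Note that $\gamma_1-L=W+s+k-2b$ and $\gamma_2-L=W-1$. Equation
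\eqref{eq:parts1} with $g=1$ gives
\[
 (L+1)\langle\bar p_1\rangle+(\gamma_1-L)\langle1/x_1\rangle
 +(\gamma_2-L)\langle1/x_2\rangle=0.
\]
Combining this with \eqref{eq:remove-y}, we get
\begin{equation}\label{eq:two-terms}
 [x^\alpha]a_{\delta_{s+3}}^k
 =\frac{k}{L+1}\Bigl((W+s+k-2b)\langle1/x_1\rangle
 +(W-1)\langle1/x_2\rangle\Bigr).
\end{equation}

Both terms on the right are coefficients of $a_{\delta_{s+2}}^k$ in which
every $z_i$ has exponent $L$. To evaluate them we follow the
specialization argument of \cite[\S4]{LW}. Write
\[
 a_{\delta_{s+2}}^k=(x_1x_2)^{ks}(x_1-x_2)^k\,a_{\delta_s}(Z)^k
 \exp\Bigl(-k\sum_{l\geq1}\frac{p_l(Z)}{l}\bigl(x_1^{-l}+x_2^{-l}\bigr)\Bigr).
\]
Since $sL=k\binom s2+s$, only the part of the exponential of degree $s$ in
$Z$ contributes to the coefficient of $(z_1\cdots z_s)^L$. That part is a
Laurent polynomial in $x_1,x_2$ whose coefficients are symmetric functions
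of degree $s$, so Lemma~\ref{lem:dyson} applies to each coefficient.
Because $k/m=2$, the map $\epsilon$ sends the exponential to
$(1-1/x_1)^{-2}(1-1/x_2)^{-2}$. Hence
\[
 [(z_1\cdots z_s)^L]\,a_{\delta_{s+2}}^k=C_s\,(x_1x_2)^{ks}\,G(x_1,x_2),
\]
where
\[
 G(x_1,x_2)=(x_1-x_2)^k\sum_{i=0}^s(i+1)(s+1-i)\,x_1^{-i}x_2^{i-s}.
\]
Let $G_h=[x_1^{k-h}x_2^{h-s}]G$. Comparing with $\gamma$ in
\eqref{eq:remove-y}, we find that
\[
 \langle1/x_1\rangle=C_sG_{b-1},\qquad \langle1/x_2\rangle=C_sG_b.
\]
For $0\leq h\leq s+1$ there is a closed form:
\begin{equation*}\starred\label{eq:Gh}
 G_h=\frac{(-1)^h}{m-1}\binom{k-2}{h}\bigl((m-1)(s+1)+h\bigr).
\end{equation*}
The last factor equals $W$ for $h=b$ and $W-1$ for $h=b-1$. Thus
\eqref{eq:two-terms} becomes
\[
 [x^\alpha]a_{\delta_{s+3}}^k
 =(-1)^bC_s\frac{k(W-1)}{(m-1)(L+1)}
 \left(W\binom{k-2}{b}-(W+s+k-2b)\binom{k-2}{b-1}\right).
\]
Finally,
\begin{equation*}\starred\label{eq:factor}
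 W\binom{k-2}{b}-(W+s+k-2b)\binom{k-2}{b-1}
 =(s+1)\binom{k-1}{b}(m-1-b),
\end{equation*}
which proves \eqref{eq:product}.
\end{proof}

\section{Detailed computation}\label{sec:details}

\subsection{Equation~\ref{eq:two-variables}: Extraction of two variables}
Call the six variables $x_1,\ldots,x_4,y_1,y_2$. Then
\[
 a_{\delta_6}^k=a_{\delta_4}^k\,(x_1x_2x_3x_4)^{2k}(y_1-y_2)^k
 \exp\Bigl(-k\sum_{l\geq1}\frac{\bar p_l}{l}\bigl(y_1^l+y_2^l\bigr)\Bigr).
\]
The monomial $(y_1y_2)^{m+1}$ has degree $k+2$. So we need only the
quadratic part of the exponential, which is
\[
 \frac{k^2}{2}(y_1+y_2)^2\,\bar p_1^{\,2}-\frac k2(y_1^2+y_2^2)\,\bar p_2.
\]
Put $\kappa=(-1)^{m-1}\binom{k}{m-1}$. Since
$\binom km=\frac{m+1}{m}\binom k{m-1}$, we have
\begin{align*}
 [(y_1y_2)^{m+1}]\,(y_1-y_2)^k(y_1^2+y_2^2)&=2\kappa,\\
 [(y_1y_2)^{m+1}]\,(y_1-y_2)^k(y_1+y_2)^2
 &=2\kappa-2\,\frac{m+1}{m}\,\kappa=-\frac{2\kappa}{m}.
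\end{align*}
Therefore
\[
 [(y_1y_2)^{m+1}]\,a_{\delta_6}^k
 =-k\kappa\,(x_1x_2x_3x_4)^{2k}\,a_{\delta_4}^k\,
 \bigl(2\bar p_1^{\,2}+\bar p_2\bigr).
\]
As $\gamma_i=\beta_i-2k$ for $1\leq i\leq4$, this gives
\eqref{eq:two-variables}.

\subsection{Equation~\ref{eq:Gh}: Coefficients of \texorpdfstring{$G$}{G}}
Setting $x_1=1$ and $x_2=t$ shows that
\[
 G_h=[t^h]\,(1-t)^k\sum_{i=0}^s(i+1)(s+1-i)t^i.
\]
The summand vanishes at $i=s+1$, and terms with $i>s+1$ do not affect
$[t^h]$ when $h\leq s+1$. So we may replace the finite sum by
\[
 \sum_{i\geq0}(i+1)(s+1-i)t^i=\frac{s+1}{(1-t)^2}-\frac{2t}{(1-t)^3}.
\]
With the convention $\binom{k-3}{-1}=0$, it follows that
\[
 G_h=(-1)^h\left((s+1)\binom{k-2}{h}+2\binom{k-3}{h-1}\right)
 =(-1)^h\binom{k-2}{h}\left(s+1+\frac{2h}{k-2}\right).
\]
Since $k-2=2(m-1)$, this is \eqref{eq:Gh}.

\subsection{Equation~\ref{eq:factor}: The linear factor}
We have
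\[
 \binom{k-2}{b}=\frac{k-1-b}{k-1}\binom{k-1}{b},\qquad
 \binom{k-2}{b-1}=\frac{b}{k-1}\binom{k-1}{b}.
\]
So the left side of \eqref{eq:factor} is $\frac1{k-1}\binom{k-1}{b}$ times
\begin{align*}
 (k-1-2b)W-b(s+k-2b)
 &=(k-1-2b)(m-1)(s+1)-b(s+1)\\
 &=(s+1)\bigl((k-1)(m-1)-(2m-1)b\bigr)\\
 &=(s+1)(k-1)(m-1-b).
\end{align*}

\subsection{Small cases}
For $s=1$, the results can be checked against \eqref{eq:remove-y} using
only coefficients $c_\nu=[x^\nu]a_{\delta_3}^k$. The holes
\eqref{eq:alpha} for $n=4$ are $(11,7,5,1)$ when $k=4$ and $(16,12,7,1)$
when $k=6$. They correspond to
\begin{align*}
 c_{(8,3,1)}+c_{(7,4,1)}+c_{(7,3,2)}&=-4+12-8=0 &&(k=4),\\
 c_{(11,6,1)}+c_{(10,7,1)}+c_{(10,6,2)}&=30-54+24=0 &&(k=6).
\end{align*}
For a nonzero instance take $k=4$, $s=1$, and $b=2$, so that
$\alpha=(10,8,5,1)$ and $C_1=-2$. Formula \eqref{eq:product} gives $72$,
in agreement with
\[
 -4\bigl(c_{(7,4,1)}+c_{(6,5,1)}+c_{(6,4,2)}\bigr)=-4(12-8-22)=72.
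\]

\section{Generative AI usage}
This paper, including its proofs, was produced by a language model. The
arguments have not been checked by computer algebra or in a proof
assistant.

\end{document}
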